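\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[square,authoryear]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dd}{\mathbf{d}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fd}[2]{\frac{\delta #1}{\delta #2}}
\newcommand{\pr}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title{Affine Lie-Poisson Reduction by Balance of Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the affine Lie-Poisson
reduction theorem of Gay-Balmaz and Ratiu, on which their Hamiltonian theory of
complex fluids rests. Hamilton's equations are evaluated on vertical vectors and
on the generators of left translations. The first evaluation is the
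reconstruction equation and the second is the reduced momentum equation, cocycle
included. The Poisson bracket and its Jacobi identity follow at once, and no
reduction theorem is invoked. The affine Euler-Poincar\'e equations, the momentum
map, and the symplectic reduced spaces are obtained by equally direct arguments.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

A \textit{spin glass} with spin density $\kappa$ and connection one-form $\gamma$
evolves according to
\begin{equation}\label{spin}
\frac{\partial\kappa}{\partial t}=-r\operatorname{div}\gamma^\sharp,\qquad
\frac{\partial\gamma}{\partial t}
=-\frac{1}{\epsilon}\left(\dd\kappa^\sharp+[\gamma,\kappa^\sharp]\right),
\end{equation}
where $r$ is the rigidity and $\epsilon$ is the susceptibility. The term
$\dd\kappa^\sharp$ shows that $\gamma$ is transported by an \textit{affine}
action. It contributes a two-cocycle to the Poisson bracket, as happens for the
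other \textit{complex fluids} studied in \cite{HoKu1988} and \cite{Ho2002}. The
semidirect product theory of \cite{MaRaWe1984} and \cite{HoMaRa1998}, on the
other hand, was formulated for linear actions.

The main theorem of \cite{GBRa2009} (Theorem 5.3 there; see also
\cite{GBRa2008}) derives such equations and their brackets from a canonical
Hamiltonian system on the cotangent bundle of a Lie group $G$. Its proof enlarges
$G$ to a semidirect product, converts the affine term into a magnetic term, checks
in two lemmas that this term is invariant and admits a momentum map, and then
applies the theorems on magnetic reduction and on nonequivariant reduction by
stages from \cite{MaMiOrPeRa2007}. The shortest later proof known to us is in
\S2.2 of \cite{GBTr2010}, where the advected quantity lies in any $G$-manifold
$M$. It applies Poisson reduction to $T^*G\times M$ and takes the reduced bracket
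from Proposition 2.1 of \cite{KrMa1987}. The work is thereby moved into that
proposition, of which the Lie-Poisson reduction theorem is a special case.

Here we proceed in the opposite order and find the equations before the bracket.
The symmetry acts on the right, but the reduced variable $\mu$ is the momentum of
\textit{left} translations. Hence $\dot\mu$ is minus the derivative of the energy
under a left translation, and this derivative is given by the chain rule. The
proof needs no auxiliary phase space, no quotient, no Lie-Poisson theorem, and no
expression for the symplectic form in a trivialization. It uses only the two
formulas \eqref{vertical} and \eqref{momentum} below.

The theorems we prove are due to Gay-Balmaz and Ratiu, and our tools are
classical. Writing the equations of motion along the generators of a transitive
action is the idea of \cite{Po1901}. Closest to our method is \cite{Ma2013}, where
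Poincar\'e's equation is expressed through the momentum map and, for hyperregular
Lagrangians, is related to Hamiltonian reduction and to semidirect products.
Invariant frames are used to derive the Euler-Poincar\'e equations in
\cite{CrMe2008}. Factoring a Hamiltonian through a Poisson map is the collective
motion of \cite{GuSt1980}; for a nonequivariant instance on loop groups see
\cite{HaKu1995}. Our contribution is to show that these ideas alone give the
affine theory, for arbitrary Hamiltonians and Lagrangians.

\medskip\noindent\textbf{Organization of the paper.}
The Lagrangian theorem is treated in \S\ref{lagr}. The main theorem is proved in
\S\ref{ham}, which can be read directly after this introduction. In
\S\ref{spaces} we deduce the Poisson reduction of the canonical cotangent bundle
of the semidirect product and identify the symplectic reduced spaces, also for
general affine actions. We return to \eqref{spin} in \S\ref{appl}.

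\medskip\noindent\textbf{Notations for affine representations.}
All maps and curves are smooth. Groups and vector spaces are finite dimensional,
except in \S\ref{appl}; see the remark at the end of \S\ref{ham}. Tangent and
cotangent lifts of translations are written by concatenation, as in $\xi g$,
$g\xi$, $\alpha g$, $g\alpha$. The maps $\Ad^*_g$ and $\ad^*_\xi$ are the
transposes of $\Ad_g$ and $\ad_\xi$.

Let $\rho$ be a right representation of $G$ on $V$, and let $c:G\to V^*$ satisfy
$c(kg)=\rho^*_{g^{-1}}(c(k))+c(g)$. Then
\[
\theta_g(a):=\rho^*_{g^{-1}}(a)+c(g)
\]
is a right action on $V^*$. For $\xi\in\g$ we denote by $v\xi$ and $a\xi$ the
generators of the linear actions on $V$ and $V^*$, so that
$\pr{a\xi}{v}=-\pr{a}{v\xi}$. The generator of $\theta$ is
\[
a\cdot\xi:=a\xi+\dd c(\xi),\qquad \dd c:=T_ec.
\]
If $\dd c^T:V\to\g^*$ is the transpose of $\dd c$ and
$\pr{v\diamond a}{\xi}:=-\pr{a\xi}{v}$, then
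\begin{equation}\label{transpose}
\pr{a\cdot\xi}{v}=\pr{\dd c^T(v)-v\diamond a}{\xi}.
\end{equation}
For curves $g(t)\in G$ and $a(t)\in V^*$, the relation
$\theta_{g(t+\varepsilon)}=\theta_{g(t)}\circ\theta_{g(t+\varepsilon)g(t)^{-1}}$
gives
\begin{equation}\label{advection}
\frac{d}{dt}\theta_g(a)=\rho^*_{g^{-1}}(\dot a+a\cdot\xi),\qquad
\xi:=\dot gg^{-1}.
\end{equation}
Thus $\theta_g(a)$ is constant if and only if $\dot a=-a\cdot\xi$.

\medskip\noindent\textbf{Two facts about cotangent bundles.}
On $\pi:T^*Q\to Q$ let $\Theta=p_i\dd q^i$ and
$\Omega=-\dd\Theta=\dd q^i\wedge\dd p_i$. Our conventions are
$\mathbf{i}_{X_H}\Omega=\dd H$ and $\{F,H\}_{\rm can}=\dd F(X_H)$. First, if
$\beta\in T^*_qQ$ is regarded as a vertical vector $\beta^{\rm v}$, the coordinate
expression of $\Omega$ gives
\begin{equation}\label{vertical}
\Omega(Y,\beta^{\rm v})=\pr{\beta}{T\pi(Y)}.
\end{equation}
Second, let $\widetilde X$ generate the cotangent lift of the flow of a vector
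field $X$ on $Q$. This lift preserves $\Theta$, so Cartan's formula gives
\begin{equation}\label{momentum}
\mathbf{i}_{\widetilde X}\Omega=\dd P_X,\qquad
P_X(\alpha_q):=\pr{\alpha_q}{X(q)}.
\end{equation}

\section{Affine Euler-Poincar\'e Theory}\label{lagr}

We begin with Theorem 2.1 of \cite{GBRa2009}. The Lagrangian may be degenerate.
\begin{itemize}
\item Let $L:TG\times V^*\to\mathbb{R}$ satisfy $L(v_kg,\theta_g(a))=L(v_k,a)$,
and let $l$ be its restriction to $\g\times V^*$.
\item Fix $a_0\in V^*$ and put
$L_{a_0}(v_g):=L(v_g,a_0)=l(v_gg^{-1},\theta_{g^{-1}}(a_0))$.
\item Given $g:[t_1,t_2]\to G$, put $\xi:=\dot gg^{-1}$ and
$a:=\theta_{g^{-1}}(a_0)$. By \eqref{advection}, $a$ is the only solution of
$\dot a=-a\cdot\xi$ with its initial value.
\end{itemize}

\begin{theorem}\label{EPthm}
For such a curve the following four conditions are equivalent.
\begin{enumerate}
\item[\bf(i)] The action $\int_{t_1}^{t_2}L_{a_0}(\dot g)\,dt$ is stationary under
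variations of $g$ with fixed endpoints.
\item[\bf(ii)] The curve $g$ solves the Euler-Lagrange equations of $L_{a_0}$.
\item[\bf(iii)] The action $\int_{t_1}^{t_2}l(\xi,a)\,dt$ is stationary under the
variations $\delta\xi=\dot\eta-[\xi,\eta]$, $\delta a=-a\cdot\eta$, for all curves
$\eta$ in $\g$ with $\eta(t_1)=\eta(t_2)=0$.
\item[\bf(iv)] The pair $(\xi,a)$ solves the affine Euler-Poincar\'e equation
\[
\mathcal{R}:=\frac{d}{dt}\fd{l}{\xi}+\ad^*_\xi\fd{l}{\xi}
-\fd{l}{a}\diamond a+\dd c^T\left(\fd{l}{a}\right)=0.
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.} The equivalence of \textbf{(i)} and \textbf{(ii)} is
Hamilton's principle. If $X$ is a vector field on $G$ with flow
$\varphi_\varepsilon$, the product rule in a chart gives Noether's identity
\[
\pr{\frac{d}{dt}\frac{\partial L_{a_0}}{\partial\dot g}
-\frac{\partial L_{a_0}}{\partial g}}{X(g)}
=\frac{d}{dt}\pr{\frac{\partial L_{a_0}}{\partial\dot g}}{X(g)}
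-\left.\frac{d}{d\varepsilon}\right|_{\varepsilon=0}
L_{a_0}(T\varphi_\varepsilon(\dot g)).
\]
Take $X(g)=\eta g$ with $\eta\in\g$ fixed. Then $\varphi_\varepsilon$ is left
translation by $k=\exp(\varepsilon\eta)$, which sends $(\xi,a)$ to
$(\Ad_k\xi,\theta_{k^{-1}}(a))$. The right hand side is therefore
\[
\pr{\frac{d}{dt}\fd{l}{\xi}}{\eta}+\pr{\fd{l}{\xi}}{[\xi,\eta]}
+\pr{a\cdot\eta}{\fd{l}{a}}=\pr{\mathcal{R}}{\eta}.
\]
The vectors $\eta g$ fill $T_gG$, so \textbf{(ii)} is equivalent to
\textbf{(iv)}. After one integration by parts, the variation in \textbf{(iii)} is
$-\int_{t_1}^{t_2}\pr{\mathcal{R}}{\eta}dt$, so \textbf{(iii)} is also equivalent
to \textbf{(iv)}.$\qquad\blacksquare$

\section{Affine Lie-Poisson Theory}\label{ham}

We now come to the main theorem, Theorem 5.3 of \cite{GBRa2009}. We state it
together with the reconstruction equation that accompanies it there.
\begin{itemize}
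\item Let $H:T^*G\times V^*\to\mathbb{R}$ satisfy
$H(\alpha g,\theta_g(a))=H(\alpha,a)$, and let $h$ be its restriction to
$\mathfrak{s}^*:=\g^*\times V^*$.
\item For $a_0\in V^*$ put $H_{a_0}:=H(\cdot,a_0)$. Invariance means that
\[
H_{a_0}=h\circ E_{a_0},\qquad
E_{a_0}(\alpha_g):=\left(\alpha_gg^{-1},\theta_{g^{-1}}(a_0)\right).
\]
This formula produces an invariant $H$ from any function $h$ on $\mathfrak{s}^*$.
\item Let $\alpha(t)\in T^*_{g(t)}G$ and $a(t)\in V^*$ be curves with
$a(0)=\theta_{g(0)^{-1}}(a_0)$, and put $\mu:=\alpha g^{-1}$. With the usual
normalization $g(0)=e$, the initial condition is $a(0)=a_0$.
\end{itemize}

\begin{theorem}\label{main}
For such curves the following two conditions are equivalent.
\begin{enumerate}
\item[\bf(i)] The curve $\alpha$ solves Hamilton's equations of $H_{a_0}$ on
$T^*G$, and $a(t)=\theta_{g(t)^{-1}}(a_0)$.
\item[\bf(ii)] The pair $(\mu,a)$ solves the affine Lie-Poisson equations
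\begin{equation}\label{ALP}
\left\{
\begin{array}{l}
\vspace{0.2cm}\displaystyle
\dot\mu=-\ad^*_{\fd{h}{\mu}}\mu-\fd{h}{a}\diamond a
+\dd c^T\left(\fd{h}{a}\right),\\
\displaystyle\dot a=-a\fd{h}{\mu}-\dd c\left(\fd{h}{\mu}\right),
\end{array}\right.
\end{equation}
and $g$ solves the reconstruction equation $\dot gg^{-1}=\delta h/\delta\mu$.
\end{enumerate}
Moreover,
\begin{align}\label{bracket}
\{f,h\}(\mu,a)&=\pr{\mu}{\left[\fd{f}{\mu},\fd{h}{\mu}\right]}
+\pr{a}{\fd{f}{a}\fd{h}{\mu}-\fd{h}{a}\fd{f}{\mu}}\nonumber\\
&\qquad+\pr{\dd c\left(\fd{f}{\mu}\right)}{\fd{h}{a}}
-\pr{\dd c\left(\fd{h}{\mu}\right)}{\fd{f}{a}}
\end{align}
is a Poisson bracket on $\mathfrak{s}^*$, the system \eqref{ALP} is the
Hamiltonian system of $h$ for this bracket, and each
$E_{a_0}:T^*G\to\mathfrak{s}^*$ is a Poisson map.
\end{theorem}

\noindent\textbf{Proof.} Put $\xi:=\dot gg^{-1}$. Condition \textbf{(ii)} gives
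$\dot a=-a\cdot\xi$, which by \eqref{advection} is equivalent to
$a=\theta_{g^{-1}}(a_0)$. We may therefore assume both of these relations, so that
$(\mu,a)=E_{a_0}(\alpha)$.

Hamilton's equations say that
\begin{equation}\label{test}
\Omega(\dot\alpha,Y)=\dd(h\circ E_{a_0})(Y)\qquad
\text{for all } Y\in T_\alpha(T^*G).
\end{equation}
For $\eta\in\g$, let $Y_\eta$ be the generator of the left translations
$\alpha\mapsto\exp(\varepsilon\eta)\alpha$. It projects to $\eta g$, so every $Y$
is a vertical vector plus some $Y_\eta$. It suffices to test these two kinds of
vectors.

The vertical vector $(\nu g)^{\rm v}$, $\nu\in\g^*$, changes $(\mu,a)$ at the rate
$(\nu,0)$. By \eqref{vertical}, equation \eqref{test} becomes
$\pr{\nu}{\xi}=\pr{\nu}{\delta h/\delta\mu}$. This is the reconstruction equation,
and it turns $\dot a=-a\cdot\xi$ into the second equation of \eqref{ALP}.

Left translation by $k$ sends $(\mu,a)$ to
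$(\Ad^*_{k^{-1}}\mu,\theta_{k^{-1}}(a))$, so $Y_\eta$ changes $(\mu,a)$ at the
rate $-(\ad^*_\eta\mu,\,a\cdot\eta)$. Since $\pr{\alpha}{\eta g}=\pr{\mu}{\eta}$,
formula \eqref{momentum} gives $\Omega(\dot\alpha,Y_\eta)=-\pr{\dot\mu}{\eta}$.
Thus \eqref{test} becomes the \textit{balance of momentum}
\begin{equation}\label{balance}
\pr{\dot\mu}{\eta}=\pr{\mu}{\left[\eta,\fd{h}{\mu}\right]}
+\pr{a\cdot\eta}{\fd{h}{a}}.
\end{equation}
By \eqref{transpose} this is the first equation of \eqref{ALP}. Hence \textbf{(i)}
and \textbf{(ii)} are equivalent.

Taking $\eta=\delta f/\delta\mu$ in \eqref{balance} shows that the derivative of a
function $f$ along \eqref{ALP} is
\begin{equation}\label{compact}
\pr{\mu}{\left[\fd{f}{\mu},\fd{h}{\mu}\right]}
+\pr{a\cdot\fd{f}{\mu}}{\fd{h}{a}}-\pr{a\cdot\fd{h}{\mu}}{\fd{f}{a}},
\end{equation}
which is \eqref{bracket}. Since $E_{a_0}$ maps solutions to solutions, we get
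\[
\{f\circ E_{a_0},h\circ E_{a_0}\}_{\rm can}=\{f,h\}\circ E_{a_0}
\qquad\text{for all } f,\ h,\ a_0.
\]
The skew-symmetric biderivation \eqref{bracket} therefore inherits the Jacobi
identity at each point in the image of some $E_{a_0}$. Every point is of this
kind, because $(\mu,a)=E_a(\mu)$.$\qquad\blacksquare$

\medskip\noindent\textbf{Reconstruction.}
Given a solution of \eqref{ALP} with $a(0)=a_0$, solve
$\dot g=(\delta h/\delta\mu)g$ with $g(0)=e$. The theorem then says that
$\alpha=\mu g$ solves Hamilton's equations and that $a=\theta_{g^{-1}}(a_0)$. This
is the sense in which \cite{GBRa2009} pass from the reduced to the canonical
equations, as explained after their Theorem 5.3. The equation for $g$ cannot be
dropped: if $h=0$ and $\theta$ is trivial, every curve in the zero section of
$T^*G$ yields a solution of \eqref{ALP}, but only the constant ones solve
Hamilton's equations.

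\medskip\noindent\textbf{Remark on the hypotheses.}
The affine form of $\theta$ served only to expand \eqref{balance} and
\eqref{compact}. With $T\theta_g$ in place of $\rho^*_{g^{-1}}$ in
\eqref{advection}, the same proof covers the $G$-manifolds of \cite{GBTr2010}.
Also, the equivalence of \textbf{(i)} and \textbf{(ii)} used no dimension count and
no existence or uniqueness theorem for differential equations. The argument thus
applies to the infinite dimensional groups of fluid mechanics under the same
formal conventions as in \cite{GBRa2009}: the pairings are weakly nondegenerate,
the functional derivatives and transposes exist, and boundary terms vanish. We
make no further analytic claim in that setting.

\section{Poisson and Symplectic Reduced Spaces}\label{spaces}

The original proof of Theorem \ref{main} also yields a momentum map and a
description of the reduced spaces. We did not need these results, but we now
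recover them. The following lemma replaces magnetic cotangent bundle reduction.

\begin{lemma}\label{orbit}
Let $\Psi$ be a symplectic right action of a Lie group $K$ on $(T^*K,\Omega)$ that
covers right translation. Let $\J$ be a momentum map which is the identity on
$T^*_eK=\mathfrak{k}^*$ and satisfies $\J(\Psi_k(p))=\J(p)\cdot k$ for a right
action of $K$ on $\mathfrak{k}^*$, with generators $\lambda\cdot\zeta$,
$\zeta\in\mathfrak{k}$. Put $\psi(p):=\Psi_{\pi(p)^{-1}}(p)\in\mathfrak{k}^*$.
Then, for each $\lambda_0$, the map $\psi$ induces a symplectic diffeomorphism from
the reduced space $\J^{-1}(\lambda_0)/K_{\lambda_0}$ onto the orbit
$\lambda_0\cdot K$ with the form
\[
\omega(\lambda)(\lambda\cdot\zeta,\lambda\cdot\zeta')
=\pr{\lambda\cdot\zeta}{\zeta'}.
\]
\end{lemma}

\noindent\textbf{Proof.} Each point of $T^*K$ is uniquely of the form
$\Psi_k(\lambda)$, and there $\psi=\lambda$ and $\J=\lambda\cdot k$. Hence
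$\J^{-1}(\lambda_0)$ is the image of the section
$k\mapsto\Psi_k(\lambda_0\cdot k^{-1})$. On this copy of $K$ the isotropy group
$K_{\lambda_0}$ acts by right translation and $\psi$ is
$k\mapsto\lambda_0\cdot k^{-1}$. So $\psi$ induces the standard diffeomorphism of
$K/K_{\lambda_0}$ onto the orbit.

We must show that $\Omega$ restricts to $\psi^*\omega$ on the level set. The maps
$\Psi_k$ preserve $\Omega$ and $\psi$ and permute the level sets, so it is enough
to work on $\J^{-1}(\lambda)$ at the point $\lambda\in T^*_eK$. Differentiating the
section shows that the tangent vectors there are
\[
Z_\zeta=\zeta_{T^*K}(\lambda)-(\lambda\cdot\zeta)^{\rm v},\qquad\text{with}\quad
T\pi(Z_\zeta)=\zeta,\quad T\psi(Z_\zeta)=-\lambda\cdot\zeta,
\]
where $\zeta_{T^*K}$ is the generator of $\Psi$. By the definition of a momentum
map and by \eqref{vertical},
\[
\Omega(Z_\zeta,Z_{\zeta'})=\dd\pr{\J}{\zeta}(Z_{\zeta'})
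+\Omega(Z_{\zeta'},(\lambda\cdot\zeta)^{\rm v})=0+\pr{\lambda\cdot\zeta}{\zeta'}.
\]
In particular the last expression is skew in $(\zeta,\zeta')$, so $\omega$ is well
defined. It is nondegenerate by its formula. It is smooth and closed because its
pullback by a surjective submersion is.$\qquad\blacksquare$

\medskip\noindent\textbf{The semidirect product.}
Let $S=G\,\circledS\,V$, with product $(k,u)(g,w)=(kg,w+\rho_g(u))$. It acts on the
right on $T^*S=T^*G\times V\times V^*$ by
\begin{equation}\label{Psi}
\Psi_{(g,w)}(\alpha_k,u,a):=\left(\alpha_kg,\;w+\rho_g(u),\;\theta_g(a)\right).
\end{equation}
This is the cotangent lift of right translation plus the affine term $c(g)$. That
term is a \textit{constant} once $(g,w)$ is fixed, which is why no magnetic form is
needed.

\begin{theorem}\label{semidirect}
The action \eqref{Psi} has the following properties.
\begin{enumerate}
\item[\bf(i)] It preserves the canonical symplectic form, and the Poisson quotient
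$T^*S/S$ is $\mathfrak{s}^*$ with the bracket \eqref{bracket}.
\item[\bf(ii)] It has the momentum map
$\J(\alpha_k,u,a)=(k^{-1}\alpha_k+u\diamond a-\dd c^T(u),\,a)$, which is
equivariant for the affine coadjoint action
\begin{equation}\label{coad}
(\mu,a)\cdot(g,w)=\left(\Ad^*_g\mu+w\diamond\theta_g(a)-\dd c^T(w),\;
\theta_g(a)\right).
\end{equation}
Its nonequivariance cocycle is $\sigma(g,w)=(w\diamond c(g)-\dd c^T(w),c(g))$.
\item[\bf(iii)] Its symplectic reduced spaces are the orbits of \eqref{coad}. At
$\lambda=(\mu,a)$ the symplectic form is
\begin{equation}\label{KKS}
\omega(\lambda)\big(\lambda\cdot(\xi,v),\lambda\cdot(\eta,w)\big)
=\pr{\mu}{[\xi,\eta]}+\pr{a\cdot\xi}{w}-\pr{a\cdot\eta}{v}.
\end{equation}
The connected components of these orbits are the symplectic leaves of
\eqref{bracket}.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.} \textbf{(i)} The map $\Psi_{(g,w)}$ is a cotangent lift
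followed by a constant translation of $V^*$, so it is symplectic. The quotient map
is $\psi(\alpha,u,a)=E_a(\alpha)$. The invariant functions $f\circ\psi$ do not
depend on $u$, so their canonical bracket is the bracket on $T^*G$ with $a$ held
fixed. By Theorem \ref{main}, $\psi$ is Poisson.

\textbf{(ii)} By \eqref{transpose},
\[
\pr{\J(\alpha_k,u,a)}{(\xi,v)}=\pr{\alpha_k}{k\xi}+\pr{a}{v}-\pr{a\cdot\xi}{u}.
\]
The first term generates right translation on $T^*G$, by \eqref{momentum}.
Hamilton's equations on $V\times V^*$ for the other two terms are
$\dot u=v+u\xi$ and $\dot a=a\cdot\xi$. Together these give the generator of
\eqref{Psi}, so $\J$ is a momentum map.

Formula \eqref{advection} for the curve $g\exp(t\xi)$ gives
$\theta_g(a)\cdot\xi=\rho^*_{g^{-1}}(a\cdot\Ad_g\xi)$. So if $p=(\alpha_k,u,a)$ and
$\J(p)=(\mu,a)$, then
\begin{align*}
\pr{\J(\Psi_{(g,w)}(p))}{(\xi,v)}
&=\pr{\alpha_k}{k\Ad_g\xi}-\pr{a\cdot\Ad_g\xi}{u}\\
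&\qquad+\pr{\theta_g(a)}{v}-\pr{\theta_g(a)\cdot\xi}{w}.
\end{align*}
The first two terms add up to $\pr{\mu}{\Ad_g\xi}$, and therefore
$\J(\Psi_{(g,w)}(p))=\J(p)\cdot(g,w)$. Since $\J$ is onto, this also proves that
\eqref{coad} is an action. Its linear part, obtained for $c=0$, is the coadjoint
action of $S$, and its constant term is $\sigma$.

\textbf{(iii)} We have $\J(\mu,0,a)=(\mu,a)$, so Lemma \ref{orbit} applies. The
generator of \eqref{coad} is
\[
\lambda\cdot(\xi,v)=\left(\ad^*_\xi\mu+v\diamond a-\dd c^T(v),\;a\cdot\xi\right),
\]
and pairing it with $(\eta,w)$ gives \eqref{KKS}. The system \eqref{ALP} reads
$\dot\lambda=-\lambda\cdot\dd h(\lambda)$. So the Hamiltonian vectors fill the
tangent spaces of the orbits, and comparing \eqref{KKS} with \eqref{compact} gives
$\omega(X_f,X_h)=\{f,h\}$. This identifies the leaves.$\qquad\blacksquare$

\medskip

Formula \eqref{KKS} agrees with the orbit form as written in terms of the
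two-cocycle $\Sigma$ in \S5 of \cite{GBRa2009}. In the expanded expression printed
there, the signs of the two terms containing $\dd c$ should be reversed.

\medskip\noindent\textbf{General affine actions.}
Lemma \ref{orbit} also gives Theorem 4.6 of \cite{GBRa2009}. Let
$\Psi_k(\beta_m)=\beta_mk+C_k(m)$, with $C_k(m)\in T^*_{mk}K$, be a right action of
a Lie group $K$ on $T^*K$. Define a one-form on $K$ by $A(k):=\Psi_k(0_e)$, and put
$t_A(\beta_m):=\beta_m-A(m)$. For the last two items we take $K$ connected, a
hypothesis that enters \cite{GBRa2009} through their Theorem 4.2.

\begin{theorem}
In this setting the following statements hold.
\begin{enumerate}
\item[\bf(i)] The map $t_A:(T^*K,\Omega)\to(T^*K,\Omega-\pi^*\dd A)$ is symplectic
and carries $\Psi$ to the cotangent lift of right translation.
\item[\bf(ii)] If $\dd A$ is right invariant, then $\Psi$ preserves $\Omega$.
\item[\bf(iii)] Suppose in addition that $\phi:K\to\mathfrak{k}^*$, normalized by
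$\phi(e)=0$, satisfies $\mathbf{i}_{\zeta^L}\dd A=\dd\pr{\phi}{\zeta}$ for all
$\zeta\in\mathfrak{k}$, where $\zeta^L(m)=m\zeta$. Then
$\J(\beta_m):=m^{-1}t_A(\beta_m)-\phi(m)$ is a momentum map for $\Psi$, with
nonequivariance cocycle $-\phi$.
\item[\bf(iv)] Under the same hypotheses, $\psi$ identifies the symplectic reduced
spaces with the orbits of $\lambda\cdot k=\Ad^*_k\lambda-\phi(k)$, with the form
\[
\omega(\lambda)(\lambda\cdot\zeta,\lambda\cdot\zeta')
=\pr{\lambda}{[\zeta,\zeta']}+\dd A(e)(\zeta,\zeta').
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.} The first three items follow from the usual fiber
translation argument, as in \cite{GBRa2009}. Since $\Psi_k(A(m))=A(mk)$, we have
$t_A(\Psi_k(\beta_m))=t_A(\beta_m)k$. Since $t_A^*\Theta=\Theta-\pi^*A$, we have
$t_A^*(\Omega-\pi^*\dd A)=\Omega$. This proves \textbf{(i)} and \textbf{(ii)}.

By \eqref{momentum}, the contraction of $\Omega-\pi^*\dd A$ with the lift of
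$\zeta^L$ is the differential of $P_{\zeta^L}-\pr{\phi\circ\pi}{\zeta}$. Pulling
back by $t_A$ shows that $\J$ is a momentum map. The functions
$\pr{\J\circ\Psi_k}{\zeta}$ and $\pr{\J}{\Ad_k\zeta}$ have the same Hamiltonian
vector field $\Psi_k^*\zeta_{T^*K}=(\Ad_k\zeta)_{T^*K}$. Hence
$\J\circ\Psi_k-\Ad^*_k\J$ is constant, and its value at $0_e$ is $-\phi(k)$. This
proves \textbf{(iii)}.

Finally, $\J$ is the identity on $T^*_eK$ and $\J(\Psi_k(p))=\J(p)\cdot k$, which
forces $\lambda\cdot k$ to be an action. Lemma \ref{orbit} gives \textbf{(iv)},
because
$\pr{\lambda\cdot\zeta}{\zeta'}=\pr{\lambda}{[\zeta,\zeta']}
-\dd A(e)(\zeta',\zeta)$.$\qquad\blacksquare$

\section{Application to Spin Systems and Complex Fluids}\label{appl}

We illustrate \eqref{balance} on two examples from \cite{GBRa2009}, with the formal
conventions of \S\ref{ham}. Let $\mathcal{D}$ be a Riemannian manifold and
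$\mathcal{O}$ a Lie group with Lie algebra $\mathfrak{o}$. Take for $G$ the group
$\mathcal{F}(\mathcal{D},\mathcal{O})$ of maps, acting on
$V^*=\Omega^1(\mathcal{D},\mathfrak{o})$ by
$\theta_\chi(\gamma)=\Ad_{\chi^{-1}}\gamma+\chi^{-1}T\chi$. The generator is the
covariant differential, $\gamma\cdot\nu=\dd^\gamma\nu=\dd\nu+[\gamma,\nu]$, whose
transpose we denote by $-\operatorname{div}^\gamma$. With $(\mu,a)=(\kappa,\gamma)$,
the balance of momentum and the advection equation are
\[
\dot\kappa=-\ad^*_{\fd{h}{\kappa}}\kappa
-\operatorname{div}^\gamma\fd{h}{\gamma},\qquad
\dot\gamma=-\dd^\gamma\fd{h}{\kappa}.
\]
For an $\Ad$-invariant inner product on $\mathfrak{o}$ and
$h=\frac{1}{2\epsilon}\|\kappa\|^2_{L^2}+\frac{r}{2}\|\gamma\|^2_{L^2}$, the
commutator terms in the first equation vanish and we obtain \eqref{spin}.

For a complex fluid the group is
$\operatorname{Diff}(\mathcal{D})\,\circledS\,\mathcal{F}(\mathcal{D},\mathcal{O})$,
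with diffeomorphisms acting on $\gamma$ by pullback. The generator becomes
$\gamma\cdot(\mathbf{u},\nu)=\pounds_{\mathbf{u}}\gamma+\dd^\gamma\nu$. Inserting it
in \eqref{compact} gives all the terms involving $\gamma$ in the complex fluid
bracket of \S6 of \cite{GBRa2009}, the cocycle among them.

\end{document}
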